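\documentclass[runningheads,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Greedy Drawings of Trees via Convex Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a greedy drawing of a graph, a message can reach any destination by always moving to a neighbor that is closer to it. N\"ollenburg and Prutkin characterized the trees that have such a drawing in the Euclidean plane. We give a short, self-contained proof of their theorem. All necessary conditions are read off the convex hull of the drawing. This removes their shrinking lemma and replaces their geometric case analysis of opening angles by a single linear program.
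\end{abstract}

\section{Introduction}

Greedy routing forwards a message to a neighbor nearer to the destination, and fails if there is none. Rao et al.~\cite{rao} suggested running it on virtual coordinates, which raises the question of which graphs have coordinates on which it never fails. Such coordinates form a \emph{greedy drawing}. In the Euclidean plane, all 3-connected planar graphs have one. This was conjectured by Papadimitriou and Ratajczak~\cite{pr} and proved by Leighton and Moitra~\cite{lm} and by Angelini, Frati and Grilli~\cite{afg}. In the hyperbolic plane all trees have one~\cite{kl}, but in the Euclidean plane even some binary trees do not~\cite{lm}.

Angelini, Di Battista and Frati~\cite{abf} asked which trees have Euclidean greedy drawings. N\"ollenburg and Prutkin~\cite{np} answered this in two steps. They gave a recursion for the best \emph{opening angle} of a rooted tree. They then showed that rooted trees can be joined at a common root exactly when a certain convex polygon, a \emph{wheel}, fits these angles. The wheel criterion becomes a linear inequality in all but one family of cases. Miyata and Nosaka~\cite{mn} later made that family explicit too, taking both steps from~\cite{np} as their starting point. We know of no other proof of these steps.

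The hard direction in~\cite{np} is necessity. It rests on an analysis of cones bounded by edge bisectors and on a \emph{shrinking lemma}, which moves a subtree to a new position and makes it tiny while keeping the drawing greedy. Each way of combining subtrees then has its own geometric argument.

\subsubsection{Our contributions.}
We prove the full characterization (Theorem~\ref{thm:main}) with a necessity argument that leaves the given drawing unchanged. The main observation is that the sides of the convex hull that join different subtrees already lie on the sides of the required polygon. The same observation reduces the recursion for opening angles to one linear program. We also recover the explicit criteria in Table~2 of~\cite{np}, the description of the drawable binary trees, and the linear-time recognition. The proofs use no outside results.

The statements are those of N\"ollenburg and Prutkin, and on the constructive side we use their ideas: placing tiny subtrees at the leaves of a star, the optimal configurations behind Table~\ref{tab:w}, and closing a wheel by angle bisectors or by continuity. Assigning disjoint arcs of edge directions to subtrees is familiar from convex drawings of trees; see Carlson and Eppstein~\cite{ce}.

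\section{Preliminaries}

In this section we define widths and prove our two geometric tools. All angles are in degrees. Directions are points of the unit circle, and $|A|$ is the length of an arc~$A$ of directions.

A \emph{drawing} of a tree $T$ maps nodes to distinct points and edges to segments. It is \emph{greedy} if for all nodes $s\ne t$ some neighbor of $s$ is closer to $t$ than $s$ is. A walk that always gets closer to $t$ repeats no node, so it follows the tree path. Hence, as is well known~\cite{abf,np}, a drawing is greedy if and only if
\begin{equation}\label{eq:greedy}
 |tu|<|tv|,\qquad\text{that is,}\qquad \ip{v-u}{t-\tfrac{u+v}{2}}<0,
\end{equation}
whenever $u,v$ are adjacent and $t$ is in the component of $T-uv$ that contains $u$. In particular, subtrees are drawn greedily. We record two immediate consequences.

\begin{lemma}\label{lem:basic}
The following hold in a greedy drawing of a tree.
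\begin{itemize}
\item[(a)] If $r$ is an inner node of the $s$-$t$ path, then $|st|>\max\{|rs|,|rt|\}$. So the possibly degenerate triangle $rst$ has angle greater than $60$ at $r$, and angles less than $90$ at $s$ and $t$.
\item[(b)] For an edge $uv$, every node that maximizes $\ip{v-u}{\cdot}$ is in the component of $T-uv$ that contains~$v$.
\end{itemize}
\end{lemma}

By~(a), all degrees are at most $5$. Let $rst$ be a nondegenerate triangle in which $st$ is strictly longest. The perpendicular from $r$ to $st$ splits the angle at $r$ into a part $y$ next to $s$ and a part $x$ next to $t$, and $|rs|\cos y=|rt|\cos x$. The angles $90-y$ and $90-x$ at $s$ and $t$ are smaller than $x+y$, so
\begin{equation}\label{eq:good}
 0<x,y<90,\qquad 2y+x>90,\qquad y+2x>90 .
\end{equation}
Conversely, each pair $(y,x)$ satisfying~\eqref{eq:good} comes from such a triangle. We call these triangles and pairs \emph{good}. A good pair has $x+y>60$.

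In a tree with root $r$, edges are directed away from $r$. The \emph{branches} $B_1,\dots,B_d$ at $r$ are the components of $T-r$, each rooted at its neighbor of $r$.

\begin{definition}[Width]
The \emph{width} of a drawing of a rooted tree $R$ is the length of a shortest closed arc containing all edge directions, or $0$ if there are no edges. If $R$ has a greedy drawing of width less than $180$, then $R$ is \emph{open} and $w(R)$ is the infimum of the widths of its greedy drawings. Otherwise $R$ is \emph{closed} and $w(R)=180$. We call $w(R)$ the \emph{value} of $R$.
\end{definition}

All our drawings are built as follows.

\begin{lemma}[Gluing]\label{lem:glue}
Consider a greedy drawing of a star with center $r$ and leaves $p_1,\dots,p_d$. For each $i$, let $N_i$ be an open arc such that, for every $e\in N_i$, the leaf $p_i$ is the only node of the star maximizing $\ip{e}{\cdot}$. Let $\Gamma_i$ be a greedy drawing of $B_i$ of width less than $|N_i|$. Then $T$ has a greedy drawing in which $B_i$ is a similar copy of $\Gamma_i$, with root $p_i$ and with all edge directions in $N_i$.
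\end{lemma}
\begin{proof}
Rotate $\Gamma_i$ so that its directions lie in $N_i$, put its root at $p_i$, and scale it by $\lambda>0$. We check~\eqref{eq:greedy} for small $\lambda$. For an edge at $r$, the inequality tends to one for the star as $\lambda\to0$. For an edge and a node of the same branch, it holds in $\Gamma_i$. Finally, let $uv$ be an edge of $B_i$ with direction $e$, and let $t\notin B_i$. Then $\ip{e}{t-\frac{u+v}2}$ tends to $\ip{e}{q-p_i}<0$, where $q\ne p_i$ is a node of the star.
\end{proof}

To compare with~\cite{np}, add to a branch $B$ the edge from $r$. If this tree is drawn with an open angle in their sense, that angle is enclosed by lines perpendicular to the two extreme edges of $B$, so it equals $180$ minus the width of $B$. Conversely, Lemma~\ref{lem:glue} with $d=1$ adds the edge from $r$ to any greedy drawing of $B$ of width less than $180$. So their tight bound on the opening angle is $\varphi=180-w(B)$.

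\subsubsection{Outline of the characterization.}
The next lemma finds good triangles around $r$ in any greedy drawing. If the width is less than $180$, they form a fan, which determines $w$ (Section~\ref{sec:width}). If $r$ has degree $5$, they extend to a wheel. For smaller degrees only an angle sum matters (Section~\ref{sec:wheel}). In each case Lemma~\ref{lem:glue} gives the converse.

\subsection{Hull lemma}

\begin{lemma}\label{lem:hull}
Consider a greedy drawing of $T$ that is not contained in a line. Let $P$ be its convex hull, and let the root $r$ have degree $d\ge2$.
\begin{itemize}
\item[(a)] The corners of $P$ in $B_i$ form a nonempty run of consecutive corners.
\item[(b)] Traverse $P$ counterclockwise, and let $U_i$ be the open arc from the outer normal of the side entering this run to the outer normal of the side leaving it. The arcs $U_i$ are pairwise disjoint, and $U_i$ contains all edge directions of $B_i$. In particular, $|U_i|$ exceeds the width of $B_i$ in the drawing.
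\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $S_i$ be the set of directions from $r$ to points of the drawing of $B_i$. By Lemma~\ref{lem:basic}(a), each edge of $B_i$ subtends less than $90$ at $r$. So $S_i$ is connected, and each direction in it is within $45$ of the direction of a node of $B_i$. Nodes of different branches subtend more than $60$, so $S_i$ contains the direction of no node of another branch. Thus $S_i$ is a closed arc whose ends are directions of nodes of $B_i$. These arcs are disjoint, since of two intersecting arcs one contains an end of the other.

The corners other than $r$ occur along $P$ in the order of their directions from $r$. If $r$ is on the boundary, each $S_i$ lies within the angle of $P$ at $r$. So the corners in $B_i$ are consecutive. There is at least one, by Lemma~\ref{lem:basic}(b) for the edge from $r$ to $B_i$.

(b) A direction $e$ lies in $U_i$ exactly when all corners maximizing $\ip{e}{\cdot}$ belong to $B_i$. This gives disjointness, and Lemma~\ref{lem:basic}(b) gives the rest.
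\end{proof}

A \emph{bridge} is a side of $P$ whose ends lie in different branches. By Lemma~\ref{lem:basic}(a), a bridge not passing through $r$ forms a good triangle with $r$. Its outer normal splits the angle at $r$ into a good pair.

\section{Widths of rooted trees}\label{sec:width}

We now compute $w(R)$ from the values $w_i=w(B_i)$ of the branches at the root $r$. Clearly $w(R)\ge w_i$, so $R$ is closed if a branch is closed. Otherwise, consider the linear program
\begin{equation}\label{eq:lp}
\begin{aligned}
 \text{minimize}\quad & S=\textstyle\sum_{i=1}^d (x_i+y_i)\\
 \text{subject to}\quad & 0\le x_i,y_i\le 90,\quad x_i+y_i\ge w_i && (1\le i\le d),\\
 & 2y_i+x_{i+1}\ge90,\quad y_i+2x_{i+1}\ge90 && (1\le i<d).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:lp}
Let $R$ have $d\ge1$ branches, all open, and let $L$ be the least optimum of~\eqref{eq:lp} over all orderings of the branches. Then $w(R)=\min\{L,180\}$.
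\end{lemma}
\begin{proof}
Take a greedy drawing whose edge directions lie in a closed arc $A$ with $|A|<180$. We show $L\le|A|$. For $d=1$ this is clear, as $L=w_1$. Let $d\ge2$. The vector from $r$ to any other node is a sum of edge vectors, so its direction is in $A$. Hence $r$ is a corner of the hull, and by Lemma~\ref{lem:basic}(a) the hull is not a segment. Number the branches counterclockwise along the hull, starting after $r$.

By Lemma~\ref{lem:hull}, a bridge joins $B_i$ to $B_{i+1}$ for each $i<d$. Let $(y_i,x_{i+1})$ be its good pair, and put $x_1=y_d=0$. The angles that the bridges subtend at $r$ lie in $A$, in order and without overlap. So the normals of the bridges cut $A$ into arcs $A_1,\dots,A_d$ with $|A_i|\ge x_i+y_i$. Moreover $A\cap U_i\subseteq A_i$, because the same normals separate the $U_i$, and $U_1$ and $U_d$ reach at most $90$ beyond the ends of $A$. Thus $A_i$ contains the edge directions of $B_i$, and $|A_i|\ge w_i$. Increase $x_i$ and $y_i$ within $[0,90]$ until $x_i+y_i=|A_i|$. This is a feasible solution with $S=|A|$.

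Conversely, let $L<180$. Setting all variables to a constant slightly below $90$ satisfies every constraint strictly. Convex combinations with an optimal solution therefore give strictly feasible solutions with $S<180$ arbitrarily close to $L$. Given one, define directions $n_0=0$ and $n_i=n_{i-1}+x_i+y_i$. Place $p_i$ in direction $n_{i-1}+x_i$ from $r$, with
\[ |rp_i|\cos y_i=|rp_{i+1}|\cos x_{i+1}. \]
The triangles $rp_ip_{i+1}$ are good, and nonconsecutive points subtend an obtuse angle at $r$. So the star with leaves $p_i$ is greedy.

Let $e\in N_i=(n_{i-1},n_i)$. Then $\ip{e}{p_i-r}>0$. The vector $p_{j+1}-p_j$ has direction $n_j+90$, so its inner product with $e$ is positive for $j<i$ and negative for $j\ge i$. Hence $p_i$ is the only maximizer of $\ip{e}{\cdot}$. As $|N_i|>w_i$, Lemma~\ref{lem:glue} gives a greedy drawing of $R$ with all directions in $[0,S]$.
\end{proof}

It remains to solve~\eqref{eq:lp}. We write solutions as $(x_1,y_1\mid x_2,y_2\mid\cdots)$ and put $f(t)=45-t/2$. For $30\le t\le90$, the pairs $(t,f(t))$ and $(f(t),t)$ satisfy the last line of~\eqref{eq:lp}.

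\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
values $w_i$ & condition & $w(R)$ & optimal solution\\\hline
none & & $0$ & \\
$w_1$ & & $w_1$ & $(w_1/2,\,w_1/2)$\\
$0,0$ & & $60$ & $(0,30\mid30,0)$\\
$0,0,0$ & & $120$ & $(0,30\mid30,30\mid30,0)$\\
$a,0$ & $a<90$ & $45+a/2$ & $(0,a\mid f(a),0)$\\
$a,0$ & $a\ge120$ & $a$ & $(a-90,90\mid0,0)$\\
$0,a,0$ & & $90+a/2$ & $(0,f(a/2)\mid a/2,a/2\mid f(a/2),0)$\\
$a,b$ & $b<90$ & $a+b$ & $(0,a\mid b,0)$\\
$a,b,0$ & $b<90$ & $67.5+3a/4+b/2$ & $(0,a\mid f(a),b-f(a)\mid f(b-f(a)),0)$\\
all other cases & & $180$ & \\\hline
\end{tabular}
\medskip
\caption{The value of a rooted tree from the multiset of values of its branches. Here $0<a\le b<180$. Substituting $\varphi=180-w$ gives Table~1 of~\cite{np}.}
\label{tab:w}
\end{table}

\begin{lemma}\label{lem:table}
The value $w(R)$ is given by Table~\ref{tab:w} and lies in $W=\{0\}\cup[60,90)\cup[120,180]$.
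\end{lemma}
\begin{proof}
The table maps values in $W$ to values in $W$, so by induction all $w_i\in W$. We may assume all $w_i<180$. The listed solutions are feasible and have the listed sums; for the last one note that $b-f(a)\in[45,90)$.

For the lower bounds, every feasible solution in every ordering satisfies
\[ S\ge\textstyle\sum_i w_i,\qquad S\ge60(d-1),\qquad S\ge45(d-1)+w_j/2\quad\text{for each }j. \]
The second bound follows from $y_i+x_{i+1}\ge60$. For the third, add $y_i+x_{i+1}/2\ge45$ for $i<j$, $y_i/2+x_{i+1}\ge45$ for $i\ge j$, and $(x_j+y_j)/2\ge w_j/2$. In the last row of the table, either $d\ge4$ or $\sum_i w_i\ge180$. So these three bounds settle every row except $a,b,0$.

In that row, if the zero is in the middle, then
\[ S\ge\tfrac12(x_1+y_1)+(\tfrac12y_1+x_2)+(y_2+\tfrac12x_3)+\tfrac12(x_3+y_3)\ge90+\tfrac12a+\tfrac12b, \]
which exceeds the listed value since $a<90$. Otherwise we may assume $w_3=0$ by symmetry, and
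\[ S\ge\tfrac34(x_1+y_1)+\tfrac14(y_1+2x_2)+\tfrac12(x_2+y_2)+\tfrac12(y_2+2x_3)\ge67.5+\tfrac34w_1+\tfrac12w_2 . \]
The right side is least for $w_1=a$ and $w_2=b$.
\end{proof}

As in~\cite{np}, a value $0<w(R)<180$ is not attained. Indeed, for $d\ge2$ the solution read off a drawing in Lemma~\ref{lem:lp} stays feasible when $y_1$ is lowered slightly, since $U_1$ is open and~\eqref{eq:good} is strict. The case $d=1$ follows by induction.

\section{Arranging open branches around a node}\label{sec:wheel}

Let $d\ge3$ and $w_1,\dots,w_d\in[0,180)$. A \emph{wheel} for these numbers is a convex $d$-gon with an interior point $r$ such that each side forms a good triangle with $r$, and the exterior angles, in some order, exceed $w_1,\dots,w_d$. Nonadjacent corners subtend more than $120$ at $r$. So the condition on the sides says exactly that the star from $r$ to the corners is greedy. In the notation of~\cite{np}, a wheel exists if and only if $\{180-w_1,\dots,180-w_d\}\in\mathcal P^d$.

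\begin{lemma}[\cite{np}]\label{lem:system}
A wheel exists if and only if, for some ordering of the $w_i$, the following system has a solution, with indices modulo $d$:
\begin{equation}\label{eq:wheel}\tag{$*$}
 (y_i,x_{i+1})\text{ is good},\qquad x_i+y_i>w_i,\qquad \sum_i(x_i+y_i)=360,\qquad \prod_i\cos x_i=\prod_i\cos y_i .
\end{equation}
\end{lemma}
\begin{proof}
In a wheel with corners $p_1,\dots,p_d$, let $(y_i,x_{i+1})$ be the pair of the triangle $rp_ip_{i+1}$. The exterior angle at $p_i$ is $x_i+y_i$. Multiplying the equations $|rp_i|\cos y_i=|rp_{i+1}|\cos x_{i+1}$ gives the last condition, the \emph{wheel condition} of~\cite{dv}. Conversely, lay out the triangles of a solution one after another around $r$. By the two equations they close up after one turn. The polygon is convex, as its interior angles are $180-x_i-y_i<180$.
\end{proof}

\begin{lemma}\label{lem:34}
For $d\in\{3,4\}$, a wheel exists if and only if $\sum_i w_i<360$.
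\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency, choose $\theta_i\in(w_i,180)$ with sum $360$. If $d=3$, then $x_i=y_i=\theta_i/2$ solves~\eqref{eq:wheel}, because $y_i+x_{i+1}=180-\theta_{i+2}/2>90$.

If $d=4$, we make the diagonals perpendicular. Order the angles so that $\theta_1\ge\theta_3\ge\theta_2\ge\theta_4$. Any two consecutive angles have sum at least $\theta_3+\theta_4>(360-\theta_1)/2>90$, and hence also less than $270$. With $x_1$ as a parameter, put
\[ x_{i+1}=x_i+90-\theta_i,\qquad y_i=90-x_{i+1}. \]
This is consistent modulo $4$, and $x_i+y_i=\theta_i$. Two of the $x_i$ differ by $|90-\theta_j|$ or $|180-\theta_j-\theta_{j+1}|$ for some $j$, so by less than $90$. Thus the parameters for which all $x_i$ lie in $(0,90)$ form a nonempty open interval. On it, all pairs $(y_i,x_{i+1})$ are good, and the wheel condition reads $\prod_i\tan x_i=1$. The product tends to $0$ at one end of the interval and to $\infty$ at the other, so it takes the value $1$.
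\end{proof}

The next statement is Theorem~1 of~\cite{np}, expressed in widths.\footnote{For an individual drawing, \cite{np} measures the arc of edge directions that avoids the direction from the root of $B_i$ to $r$. That direction lies neither in $U_i$, by Lemma~\ref{lem:basic}(b), nor in the arc $N_i$ below. So the proof also applies with their convention.}

\begin{theorem}\label{thm:wheel}
Let $r$ have degree $d\in\{3,4,5\}$ in $T$, and let $w_1,\dots,w_d\in[0,180)$. Suppose that for every $\varepsilon>0$ each branch $B_i$ has a greedy drawing of width in $[w_i,w_i+\varepsilon)$. Then $T$ has a greedy drawing in which each $B_i$ has width at least $w_i$ if and only if there is a wheel for $w_1,\dots,w_d$.
\end{theorem}
\begin{proof}
Given a wheel, let $N_i$ be the open arc between the outer normals at the corner assigned to $w_i$. Then $|N_i|>w_i$, and Lemma~\ref{lem:glue} gives the drawing.

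Given a drawing, Lemma~\ref{lem:hull} yields disjoint arcs with $|U_i|>w_i$. So $\sum_i w_i<360$, and for $d\le4$ we are done by Lemma~\ref{lem:34}.

Let $d=5$. The five edges at $r$ are pairwise more than $60$ apart, so $r$ is interior to the hull. Hence there are five bridges, and their normals cut the circle into the arcs $U_i$. The complement of $U_i$ contains the angles subtended at $r$ by the three bridges that do not touch $B_i$, so $|U_i|<180$. The lines through the bridges therefore bound a convex pentagon with exterior angles $|U_i|$, each side of which contains a bridge. Extending the base of a good triangle can only increase the angle at $r$ and decrease the other two angles, so the triangle stays good. Thus the pentagon is a wheel.
\end{proof}

To apply this we need a \emph{hub}, that is, a node all of whose branches are open.

\begin{lemma}\label{lem:hub}
Let $T$ have a greedy drawing. For each edge $uv$, one of the two components of $T-uv$, rooted at $u$ and at $v$, is open. Moreover, $T$ has a hub.
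\end{lemma}
\begin{proof}
If $u$ is a leaf or the drawing lies on a line, a component has width $0$. Otherwise apply Lemma~\ref{lem:hull} with root $u$, and let $U$ be the arc of the branch containing $v$. If $|U|\le180$, this branch is open. By Lemma~\ref{lem:basic}(b), the edge directions of the other component avoid $U$. So that component is open if $|U|>180$.

If there were no hub, each node could choose an edge leading to a closed branch. There are more nodes than edges, so some edge would be chosen from both ends, a contradiction.
\end{proof}

\begin{theorem}[Characterization]\label{thm:main}
A tree without a hub has no greedy drawing. Let $r$ be any hub of a tree $T$, and let $w_1,\dots,w_d$ be the values of its branches, computed by Table~\ref{tab:w}. Then $T$ has a greedy drawing if and only if
\begin{itemize}
\item[(i)] $d\le4$ and $\sum_i w_i<360$, or
\item[(ii)] $d=5$ and~\eqref{eq:wheel} has a solution for some ordering of the $w_i$.
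\end{itemize}
\end{theorem}
\begin{proof}
The first claim is Lemma~\ref{lem:hub}, and $d\ge6$ is excluded by Lemma~\ref{lem:basic}(a). For $d\le2$, condition~(i) always holds, and Lemma~\ref{lem:glue} applies to a collinear star with open half-circles $N_i$. For $d\in\{3,4,5\}$, use Theorem~\ref{thm:wheel} with $w_i=w(B_i)$, for which its conditions on widths hold by definition. Then apply Lemmas~\ref{lem:system} and~\ref{lem:34}.
\end{proof}

This completes the characterization. In terms of opening angles, the inequality in~(i) reads $\sum_i\varphi_i>(d-2)180$. The explicit criteria for~(ii) in Table~2 of~\cite{np} combine into one statement.

\begin{lemma}\label{lem:5}
Let $w_1,\dots,w_5\in W\setminus\{180\}$, and let exactly $z$ of them be zero. For $z=0$, a wheel exists if and only if $\sum_i w_i<360$. For $z\ge2$, a wheel exists if and only if $\sum_i w_i<420-60z$.
\end{lemma}
\begin{proof}
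For $z=0$ necessity is clear. For sufficiency, choose $\theta_i\in(w_i,180)$ with sum $360$ and put $x_i=y_i=\theta_i/2>30$.

Let $z\ge2$. The inequality is automatic for $z\ge4$. For $z=2,3$, its necessity follows once we show that the sum $\sigma$ of any two exterior angles of a pentagonal wheel lies in $(60,240)$. If the two corners are adjacent, then $\sigma$ includes one good pair and $360-\sigma$ includes two, which suffices. Otherwise one good pair, with sum $\alpha>60$, involves neither corner, and each of the other four contributes one entry to $\sigma$. Summing~\eqref{eq:good} over these four gives
\[ 2\sigma+(360-\alpha-\sigma)>360\qquad\text{and}\qquad\sigma+2(360-\alpha-\sigma)>360, \]
so $60<\alpha<\sigma<360-2\alpha<240$.

For sufficiency, raise $z-2$ of the zeros to $60$. This leaves three nonzero values $a\le b\le c_0$ in $W$ with sum less than $300$, so $a,b\in[60,90)$. Choose $c$ with $\max\{c_0,120\}<c<300-a-b$, and let $\delta=(300-a-b-c)/12\in(0,5)$. For $t\in(c-90,90)$ consider
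\[ \bigl(30+\delta,\ a-30\ \big|\ f(a-30)+\delta,\ f(t)+\delta\ \big|\ t,\ c-t\ \big|\ f(c-t)+\delta,\ f(b-30)+\delta\ \big|\ b-30,\ 30+\delta\bigr). \]
All arguments of $f$ lie in $[30,90)$, so all pairs $(y_i,x_{i+1})$ are good. The sums $x_i+y_i$ exceed $a,0,c_0,0,b$, and they add up to $210+(a+b+c)/2+6\delta=360$. All entries except $t$ and $c-t$ stay below $60$. So $\prod_i\cos x_i-\prod_i\cos y_i$ is positive near $t=c-90$ and negative near $t=90$. At a zero of this function we have a solution of~\eqref{eq:wheel}.
\end{proof}

\section{Greedy-drawable binary trees}

Let $T$ have maximum degree $3$, and let $K$ be the smallest subtree containing all nodes of degree $3$. If $K$ is a path, then $T$ is a subdivided caterpillar. By Table~\ref{tab:w}, a leaf at one of its ends is a hub, so $T$ has a greedy drawing.

Otherwise, call the nodes of degree $3$ in $K$ \emph{junctions}. A \emph{leg} is a branch at a junction that contains no junction. It has \emph{order} $k$ if it contains $k+1$ nodes of degree $3$ in $T$. The number of legs is the parameter $n_3$ of~\cite{np}, and we obtain their Proposition~1.

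\begin{proposition}
A tree of maximum degree $3$ has a greedy drawing if and only if it has at most four legs, or five legs of orders $0,0,0,k,l$ or $0,0,1,1,k$ for some $k,l\ge0$.
\end{proposition}
\begin{proof}
We may assume that there is a junction. By Table~\ref{tab:w}, a leg of order $k$ has value $90-30\cdot2^{-k}$. The value of a branch at a junction is the total value of its legs, capped at $180$. The same holds for both sides of any edge on a path between junctions.

Let $\sigma$ be the total value of all legs. We claim that $T$ has a greedy drawing if and only if $\sigma<360$. If some junction is a hub, this is Theorem~\ref{thm:main}. Otherwise, let each junction point to the nearest junction in one of its closed branches. Two junctions then point to each other, and both sides of an edge between them are closed. So $\sigma\ge360$, and by Lemma~\ref{lem:hub} there is no greedy drawing.

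For $m$ legs of orders $k_j$, the inequality $\sigma<360$ reads $\sum_j2^{-k_j}>3(m-4)$. It always holds for $m\le4$, never for $m\ge6$, and for $m=5$ exactly for the listed orders.
\end{proof}

\section{Recognition algorithm}

Reject $T$ if it has a node of degree at least $6$. Otherwise root it anywhere. One bottom-up pass with Table~\ref{tab:w} computes the value of the lower side of every edge, and one top-down pass computes the value of the upper side. Reject if there is no hub. Otherwise pick one and apply Theorem~\ref{thm:main} and Lemma~\ref{lem:5}.

This takes a linear number of arithmetic operations. It decides every tree unless the hub has degree $5$ and exactly one branch of value $0$. In that case Theorem~\ref{thm:main} still gives an exact criterion, namely the system~\eqref{eq:wheel} in ten variables. This is the family left in nonlinear form in~\cite{np}. We do not reprove the sufficient condition given there for part of the family, or its explicit solution by Miyata and Nosaka~\cite{mn}.

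\section{Conclusion}

The convex hull of a greedy tree drawing shows why the tree is drawable: its bridges form good triangles with the root, and their normals separate the edge directions of the branches. Both the recursion for opening angles and the wheel criterion follow from this. It would be interesting to know whether the variables of~\eqref{eq:wheel} also shorten the analysis of the last degree-$5$ family, and whether the hull lemma extends to the graphs with one cycle studied in~\cite{mn}.

\begin{thebibliography}{10}

\bibitem{abf}
P.~Angelini, G.~Di~Battista, and F.~Frati.
Succinct greedy drawings do not always exist.
\emph{Networks}, 59(3):267--274, 2012.

\bibitem{afg}
P.~Angelini, F.~Frati, and L.~Grilli.
An algorithm to construct greedy drawings of triangulations.
\emph{J. Graph Algorithms Appl.}, 14(1):19--51, 2010.

\bibitem{ce}
J.~Carlson and D.~Eppstein.
Trees with convex faces and optimal angles.
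In \emph{Graph Drawing (GD 2006)}. arXiv:cs/0607113.

\bibitem{dv}
G.~Di~Battista and L.~Vismara.
Angles of planar triangular graphs.
\emph{SIAM J. Discrete Math.}, 9(3):349--359, 1996.

\bibitem{kl}
R.~Kleinberg.
Geographic routing using hyperbolic space.
In \emph{Proc. IEEE INFOCOM}, 2007.

\bibitem{lm}
T.~Leighton and A.~Moitra.
Some results on greedy embeddings in metric spaces.
\emph{Discrete Comput. Geom.}, 44(3):686--705, 2010.

\bibitem{mn}
H.~Miyata and R.~Nosaka.
Complete combinatorial characterization of greedy-drawable trees.
arXiv:2203.04664, 2022.

\bibitem{np}
M.~N\"ollenburg and R.~Prutkin.
Euclidean greedy drawings of trees.
\emph{Discrete Comput. Geom.}, 58(3):543--579, 2017.
Numbered statements and tables refer to arXiv:1306.5224.

\bibitem{pr}
C.~H. Papadimitriou and D.~Ratajczak.
On a conjecture related to geometric routing.
\emph{Theoret. Comput. Sci.}, 344(1):3--14, 2005.

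\bibitem{rao}
A.~Rao, S.~Ratnasamy, C.~Papadimitriou, S.~Shenker, and I.~Stoica.
Geographic routing without location information.
In \emph{Proc. ACM MobiCom}, 2003.

\end{thebibliography}
\end{document}
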